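\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem A}
\newcommand{\K}{{\bf K}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\HH}{{\bf H}}
\newcommand{\cc}{\mathfrak c}

\begin{document}
\title[Burgers systems with nondiagonal linearity]{Burgers type systems with
nondiagonal linearity and symmetries of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-component Burgers type systems whose leading matrix is a Jordan block are
classified with no restriction on the order of the higher symmetry. Exactly one
non-triangular system of second order and nine of third order admit such a
symmetry, and each of them has infinitely many. In every even order a single
non-triangular system admits a nondegenerate higher symmetry. In odd orders
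above three, one regular higher symmetry forces an infinite hierarchy with a
member of order five or seven.
\end{abstract}
\maketitle

\section{Introduction}

The symmetry classification of two-component evolution systems goes back to
Mikhailov, Shabat and Yamilov \cite{MSY,MSS}. Many later lists were obtained by
prescribing the order of a symmetry and solving the resulting equations by
computer. Such a list can miss systems whose first symmetry has a higher order.
Moreover, one symmetry need not imply infinitely many \cite{BSW}. Sanders and
Wang resolved both difficulties for scalar homogeneous equations \cite{SW98}.
For two components, results covering symmetries of all orders are due to Sanders
and Wang \cite{SW04}, to van der Kamp \cite{K} (for approximate symmetries), and
to Mikhailov, Novikov and Wang \cite{MNW} (for systems of odd order). All of
these assume a diagonal leading matrix.

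The nondiagonal case was studied by Talati and Turhan \cite{TT}, and a narrow
fifth-order class by Talati and Wazwaz \cite{TW}, each time with a symmetry of
prescribed order. Here we remove that restriction from the classification in
\cite{TT}, and we extend the classification to systems of every even order.

Let $D$ be the total $x$-derivative, and give $u_k=D^ku$ and $v_k=D^kv$ the
weight $k+1$. We consider systems
\begin{equation}\label{sys}
{\bf u}_t=\K=(I+nN){\bf u}_n+\text{nonlinear terms},\qquad
{\bf u}=\begin{pmatrix}u\\v\end{pmatrix},\quad
N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad n\ge2,
\end{equation}
where the components $K^1,K^2$ are complex polynomials of weight $n+1$. Every
invertible nondiagonalizable leading matrix can be brought to this form.
Equivalence means a linear change of $u,v$ together with a rescaling of $x,t$.
The system is \emph{triangular} if $K^2$ involves none of the $u_k$.

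A \emph{symmetry} is a polynomial flow ${\bf u}_\tau=\Q$, independent of $x$ and
$t$, with $[\K,\Q]=\K_*\Q-\Q_*\K=0$. Here $*$ denotes the Fr\'echet derivative.
We may take $\Q$ homogeneous, of weight $m+1$ say. We shall see that its linear
part is then
\[
\big(\alpha(I+mN)+\lambda N\big){\bf u}_m,\qquad(\alpha,\lambda)\ne(0,0).
\]
We call $\Q$ \emph{higher} if $m>n$, \emph{nondegenerate} if $\alpha\ne0$,
\emph{regular} if $\lambda=0$, and \emph{irregular} otherwise. Regular
symmetries are normalized by $\alpha=1$.

The substitution $u=w_x/w$, $v=z/w$ turns the linear flows $w_t=w_n+nz_{n-1}$,
$z_t=z_n$ into commuting non-triangular systems of the form \eqref{sys}:
\[
\HH_n:\quad u_t=D\phi_n,\quad v_t=(D+u)^nv-v\phi_n,\qquad
\phi_n=(D+u)^n1+n(D+u)^{n-1}v .
\]
With $B=u_3+3uu_2+3u_1^2+3u^2u_1$ and $\epsilon\ne0$, the third-order systems of
\cite{TT} are
\begin{align*}
u_t&=B+\epsilon D(v_2+2uv_1+vu_1+u^2v),\tag{S1}\\
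v_t&=v_3+3u_1v_1-3uvu_1-\epsilon(vv_2-v_1^2+v^2u_1);\displaybreak[1]\\[3pt]
u_t&=B+\epsilon D(v_2+2uv_1),\qquad
v_t=v_3-3uv_2+3u^2v_1+2\epsilon v_1^2;\tag{S2}\displaybreak[1]\\[3pt]
u_t&=B+2\epsilon D(v_2+3uv_1+2vu_1+2u^2v),\tag{S3}\\
v_t&=v_3+3uv_2+6u_1v_1+3u^2v_1
-\epsilon(4vv_2-v_1^2+8v^2u_1+8uvv_1+4u^2v^2);\displaybreak[1]\\[3pt]
u_t&=B+\epsilon D(v_2+2uv_1+vu_1+u^2v),\tag{S4}\\
v_t&=v_3+6u_1v_1-\epsilon(vv_2-v_1^2+v^2u_1);\displaybreak[1]\\[3pt]
u_t&=B+3\epsilon D(v_2-vu_1)+3\epsilon^2(4vv_2+3v_1^2-v^2u_1)
+12\epsilon^3v^2v_1,\tag{S5}\\
v_t&=v_3-3D(uv_1-u^2v)+3\epsilon D(3vv_1-2uv^2)+21\epsilon^2v^2v_1;
\displaybreak[1]\\[3pt]
u_t&=B+\epsilon D(v_2+uv_1),\qquad
v_t=v_3-3uv_2+3u_1v_1+3u^2v_1+2\epsilon v_1^2;\tag{S6}\displaybreak[1]\\[3pt]
u_t&=B+\epsilon D(v_2-uv_1-2vu_1-2u^2v),\tag{S7}\\
v_t&=v_3-3D(uv_1-u^2v)+\epsilon(2vv_2+v_1^2-6uvv_1-4v^2u_1);
\displaybreak[1]\\[3pt]
u_t&=B+3\epsilon D(2v_2-3vu_1-4u^2v)+3\epsilon^2D(uv^2),\tag{S8}\\
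v_t&=v_3-3D(uv_1-u^2v)+3\epsilon D(3vv_1-4uv^2)+3\epsilon^2v^2v_1 .
\end{align*}
We use the computer classification of \cite{TT} in the following form, and we do
not rederive it.

\begin{known}[{\cite[Propositions 1 and 2]{TT}}]
Let \eqref{sys} be non-triangular. If $n=2$ and it has a symmetry of order $3$,
then it is equivalent to $\HH_2$. If $n=3$ and it has a symmetry of order $5$,
then it is equivalent to one of {\rm(S1)--(S8)}, or it has a symmetry of order
$2$. Each of {\rm(S1)--(S8)} has a symmetry of order $5$.
\end{known}

Our results are Propositions~\ref{even}--\ref{third}. The first two concern
systems of arbitrary order. Their proofs follow the symbolic method of
\cite{SW98}, with nilpotent variables added to account for the Jordan block. The
last two settle orders two and three with no hypothesis on the higher symmetry.
There we also use the formal symmetry technique \cite{MSS}, combined with the
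shearing transformations familiar from linear differential equations. We write
$f\sim g$ when $f-g$ is a total derivative. Auxiliary letters are local to the
argument in which they appear.

\section{Systems of arbitrary order}

\begin{proposition}\label{even}
If a non-triangular system \eqref{sys} has a nondegenerate higher symmetry of
order $m$, and $nm$ is even, then it is equivalent to $\HH_n$.
\end{proposition}

\begin{proposition}\label{odd}
Let $n\ge5$ be odd, and let \eqref{sys} have a regular higher symmetry of odd
order $m$. If $3\mid nm$, it has regular symmetries of all odd orders $l\ge5$.
Otherwise it has them for all $l\ge5$ with $l\equiv n\pmod6$.
\end{proposition}

\subsection{The Fr\'echet derivative}
The operators $L=\K_*$ and $R=\Q_*$ satisfy
\begin{equation}\label{zc}
R_t-L_\tau=[L,R].
\end{equation}
Write $L_{21}=neD^{n-1}+\cdots$, where $e$ is a linear form in $u,v$.

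\begin{lemma}\label{e}
If $\Q$ is higher, or irregular with $m\ge2$, then $e=0$, and $R_{21}$ has order
at most $m-2$.
\end{lemma}

\begin{proof}
Conjugate by $\operatorname{diag}(D^{1/2},1)$. Then $L=D^n+nMD^{n-1/2}+\cdots$
with $M=\left(\begin{smallmatrix}0&1\\e&0\end{smallmatrix}\right)$. The operator
$\check R=R-\alpha L^{m/n}$ satisfies $[L,\check R]=R_t-L_\tau$, and the right
side has order at most $\mu=\max(m,n)-\frac12$.

Suppose $\check R=WD^j+\cdots$ with $j+n-1\ge\mu$. The terms of order
$j+n-\frac12$ give $[M,W]=0$, so $W=\sigma_0+\sigma M$. At order $j+n-1$ the
left side is $nW_x$ plus commutators with $M$ and with $W$. Its traces against
$I$ and $M$ are $2n\sigma_{0,x}$ and $n(2e\sigma_x+e_x\sigma)$.

If $\Q$ is irregular, take $j=m-\frac12$. Then $\sigma=\lambda$ and $j+n-1>\mu$,
so $e=0$ and $W_{21}=0$.

If $\Q$ is regular and higher, then $\sigma_0$ and $\sigma$ have no constant
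terms. As long as $j>m-n+\frac12$, both traces vanish, so $\sigma_0=0$ and
$\sigma^2e=0$. Were $e\ne0$, we could descend to $j=m-n+\frac12$ and obtain
$n(2e\sigma_x+e_x\sigma)=me_t$. This is impossible, because only the right side
has a linear term. So $e=0$, and at $j=m-\frac12$ we get $W_{21}=\sigma e=0$.
\end{proof}

\subsection{Symbols}
The terms of degree $r$ in a flow are encoded by a \emph{symbol} in
\[
\mathbb C[\xi_1,\dots,\xi_r,\theta_0,\dots,\theta_r]/(\theta_0^2,\dots,\theta_r^2).
\]
To form it, replace the $i$th factor $u_k$ or $v_k$ of a monomial by $\xi_i^k$
or $\theta_i\xi_i^k$ respectively, and sum over all orderings of the factors.
Then add $\theta_0$ times the first component to the second. Put
$\xi_0=\xi_1+\dots+\xi_r$ and $x_i=\xi_i(1+\theta_i)$. The bracket with the
linear part of $\Q$ multiplies symbols by
\[
G_\Q=(\alpha+\lambda\theta_0)x_0^m-\sum_{i\ge1}(\alpha+\lambda\theta_i)x_i^m .
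\]
For a regular flow of order $l$ this factor is $G_l=x_0^l-\sum_{i\ge1}x_i^l$. A
bar will denote the value at $\theta=0$.

For $r\ge2$ we have $\bar G_n\ne0$, so $G_n$ is not a zero divisor. Hence a
symmetry is determined by its linear part. That part commutes with $N$, so it has
the form stated in the introduction, and any two symmetries commute. Triangular
flows form a subalgebra, with symbols in the ideal
$(\theta_0,\theta_1\cdots\theta_r)$. Modulo this ideal $G_n$ is still not a zero
divisor, so all symmetries of a triangular system are triangular.

By the results of Beukers \cite{B,SW98}, the irreducible common factors of
$\bar G_n$ and $\bar G_m$, for distinct $n,m\ge2$, are the following.
\begin{itemize}
\item For $r=2$: always $\xi_1$ and $\xi_2$; also $\xi_0$ if $nm$ is odd; also
the factors of $\xi_1^2+\xi_1\xi_2+\xi_2^2$ if $\gcd(nm,6)=1$.
\item For $r=3$: the three sums $\xi_i+\xi_j$, $1\le i<j\le3$, if $nm$ is odd;
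none otherwise.
\item For $r\ge4$: none.
\end{itemize}

Given a nondegenerate symmetry $\Q$ of order $m\ge2$, $m\ne n$, we construct a
regular symmetry ${\bf S}$ of order $l$ degree by degree, as in \cite{SW98}. Let
${\bf S}'$ be the part of degree less than $r$, and let $-\rho$ be the symbol of
degree $r$ in $[\K,{\bf S}']$. The next symbol must be $\rho/G_n$. The identity
$[\K,[\Q,{\bf S}']]=[\Q,[\K,{\bf S}']]$ shows that $[\Q,{\bf S}']$ has no terms
of degree less than $r$, and that $G_n$ divides $G_\Q\rho$. So $\rho/G_n$ can
have poles only at the common factors above. If it has none for $r=2,3$, the
construction continues, and it terminates by homogeneity.

To examine a common factor, we work in the local ring of fractions whose
denominators, at $\theta=0$, are prime to that factor. The sign $\equiv$ means
congruence modulo $G_n$ in this ring. Let $k$ be the quadratic symbol of $\K$.
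Then $\rho=G_lk$ for $r=2$.

\subsection{Proof of Proposition~\ref{even}}
By symmetry we need only examine $r=2$ at $\xi_2=0$. Put
\[
a=x_0-x_1=(1+\theta_0)(\xi_2+s),\qquad s=\xi_1(\theta_0-\theta_1)(1-\theta_0),
\qquad p_l=(x_0^l-x_1^l)/a .
\]
Then $p_l$ is a unit, $G_l=ap_l-x_2^l$, and $s^2=-2\xi_1^2\theta_0\theta_1$.
Also $\theta_0\theta_1s=s^3=0$. Modulo $G_n$ we have $\xi_2\in(s)$. The condition
$e=0$ says that $\theta_0\theta_1k\in(\theta_0\theta_1\xi_2)$. Hence
$\xi_2^2k\equiv0$, then $ap_nk\equiv x_2^nk\equiv0$, and finally $G_lk\equiv0$
for every $l\ge2$.

So regular symmetries of all orders $l\ge2$ exist. The one of order two is a
system of the form \eqref{sys} with a third-order symmetry. It is non-triangular
because $\K$ is. By Theorem~A we may take it to be $\HH_2$. Now $\K$ and $\HH_n$
are symmetries of $\HH_2$ with the same linear part, so they coincide.\qed

The inequality $m>n$ was used only to obtain $e=0$.

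\subsection{Proof of Proposition~\ref{odd}}
For later use we allow $n=3$ as far as possible. All orders in this subsection
are odd and at least $3$.

\emph{Quadratic terms.} The factors $\xi_1,\xi_2$ were treated above. At
$\xi_0=0$ we have $\xi_0^3\in(x_1+x_2)$. So $x_1+x_2$ divides every $G_l$, with a
unit as quotient, and there is no pole.

Now let $3\nmid nm$ and $\xi_1^2+\xi_1\xi_2+\xi_2^2=0$. Let $e_1,e_2,e_3$ be the
elementary symmetric functions of $x_0,-x_1,-x_2$. Then $e_3$ is a unit, while
$e_1,e_2$ lie in the maximal ideal $\mathfrak m$. Put $I_1=(e_1,e_2^2)$ and
$I_2=(e_1^2,e_2)$. Waring's formula for power sums gives
\[
\frac{G_{3j+1}}{3j+1}\in e_3^{j-1}\Big(e_1e_3+\frac j2e_2^2\Big)+\mathfrak mI_1,
\qquad
\frac{G_{3j+2}}{3j+2}\in e_3^{j}\Big(\frac{j+1}2e_1^2-e_2\Big)+\mathfrak mI_2 .
\]
By Nakayama's lemma, the ideal $(G_n,G_m)$ is $I_{n\bmod3}$ if $3\mid m-n$, and
$(e_1,e_2)$ otherwise. In both cases it contains $G_l$ whenever $6\mid l-n$.
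Since $G_mk\equiv0$, we get $G_lk\equiv0$.

\emph{Cubic terms.} By symmetry it suffices to examine $\xi_*:=\xi_2+\xi_3=0$.
Introduce a further variable $\theta_*$ with $\theta_*^2=0$, and let
$\langle\cdot\rangle$ denote its coefficient. Let $k'$ be $k$ with its indices
$(0;1,2)$ replaced by $(0;1,*)$, and let $k''$ be $k$ with the indices $(*;2,3)$.
Put
\[
\Pi=k'k'',\qquad A_l=x_0^l-x_1^l-x_*^l,\qquad B_l=x_*^l-x_2^l-x_3^l .
\]
If $k_3$ is the cubic symbol of $\K$, the numerator to be examined is
\[
\rho_l=G_lk_3+\sum\big\langle\Pi\,(A_l/A_n-B_l/B_n)\big\rangle ,
\]
summed over the cyclic permutations of $1,2,3$. In the two permuted terms $A_n$
and $B_n$ are units, and $A_l/A_n-B_l/B_n\equiv G_l/A_n$ because $A_l+B_l=G_l$.
Together with the first term they therefore contribute $G_l\mathcal B$, where
$\mathcal B$ is regular and independent of $l$.

For the remaining term keep $a,s,p_l$, with $\xi_*$ in place of $\xi_2$, and put
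\[
b=x_2+x_3=(1+\theta_3)(\xi_*+t),\qquad t=\xi_2(\theta_2-\theta_3)(1-\theta_3),
\qquad q_l=(x_2^l+x_3^l)/b .
\]
Then $G_l=ap_l-bq_l$. Both $a$ and $b$ divide $\xi_*^3$. Hence $A_n=a\tilde p$
and $B_n=-b\tilde q$, with the units $\tilde p=p_n-x_*^n/a$ and
$\tilde q=q_n-x_*^n/b$. This gives
\begin{gather}
\rho_l\equiv p_lX-q_lY+Z_l,\label{XYZ}\\
X=a\mathcal B+\langle\Pi/\tilde p\rangle,\qquad
Y=b\mathcal B+\langle\Pi/\tilde q\rangle,\qquad
Z_l=\frac{G_n}{ab}\Big\langle\frac{x_*^l\,\Pi}{\tilde p\tilde q}\Big\rangle .\notag
\end{gather}
Since $e=0$, we have $s^2k'\in(\theta_0\theta_1\xi_*)\subset(a)$, so $a$ divides
$\xi_*^2k'$. Consequently $Z_l\equiv0$ for $l\ge5$.

The existence of $\K$ and $\Q$ gives $\rho_n\equiv\rho_m\equiv0$. The determinant
$p_mq_n-p_nq_m$ is a unit, since at $\theta=0$, $\xi_*=0$ it equals
$nm(\xi_1\xi_2)^{n-1}(\xi_1^{m-n}-\xi_2^{m-n})$. For $n\ge5$ it follows that
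$X\equiv Y\equiv0$. Hence $\rho_l\equiv0$ for each order $l\ge5$ that passed the
quadratic step.\qed

\medskip
For $n=3$ the term $Z_3$ is a possible obstruction.

\begin{lemma}\label{three}
Let $n=3$, and let there be a regular symmetry of odd order $m\ge5$. If $m\ge7$,
or if $K^2$ has no term $u_1^2$, then there are regular symmetries of all odd
orders $l\ge3$.
\end{lemma}

\begin{proof}
By the preceding argument it suffices to show that $Z_3\equiv0$. Write
$G_3=p(\xi_*+s)-q(\xi_*+t)$, where $p=(1+\theta_0)p_3$ and $q=(1+\theta_3)q_3$.
The difference $p-q$ is a unit. So, modulo $G_3$, we have
$\xi_*\in\mathfrak n=(s,t)$ and $a,b\in(s-t)$. Put $\Omega=s^2+st+t^2$. Then
$a\Omega\equiv b\Omega\equiv0$, and
\[
\frac{\xi_*^3G_3}{(\xi_*+s)(\xi_*+t)}
=p(\xi_*^2-\xi_*t+t^2)-q(\xi_*^2-\xi_*s+s^2)\equiv(p-q)\Omega .
\]
Next, $\mathfrak n^4=(s^2t^2)$ and $s^2k'\in(\theta_0\theta_1\xi_*)$, so
$\mathfrak n^4\Pi\equiv0$. Also $\tilde p-p_3$ and $\tilde q-q_3$ lie in
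$\mathfrak n^2$ modulo $G_3$. Therefore, with a unit $c$,
\[
Z_3\equiv c\,\Omega\langle(1+3\theta_*)\Pi\rangle,\qquad \Omega Z_3\equiv0,
\qquad\Omega X\equiv\Omega\langle\Pi\rangle/p_3 .
\]
Equation \eqref{XYZ} for $l=3$ and $l=m$ gives
\begin{equation}\label{cramer}
(p_mq_3-p_3q_m)X\equiv q_mZ_3 .
\end{equation}
Multiplying by $\Omega$, we get $\Omega\langle\Pi\rangle\equiv0$. So
$Z_3\equiv3c\,\Omega\,k'k''|_{\theta_*=0}$.

Set $\theta_*=0$. Modulo $a$ we have $k'=\xi_1^2\kappa(\theta_0,\theta_1)$, where
$\kappa$ has constant coefficients and $\kappa(0,0)=0$ because $e=0$. Modulo $b$
we have
$k''=x_2^2\big(\kappa_0+\kappa_1(\theta_2+\theta_3)+\kappa_2\theta_2\theta_3\big)$,
where $-\kappa_0/2$ is the coefficient of $u_1^2$ in $K^2$. Since
$s^2\kappa=t(\theta_2+\theta_3)=t\theta_2\theta_3=0$, we arrive at
\[
Z_3\equiv c'\kappa_0\,\kappa\,(st+t^2)
\]
with a unit $c'$. This vanishes if $\kappa_0=0$.

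Let $m\ge7$, and eliminate $\xi_*$ by means of $G_3=0$. Every element inverted so
far in $X$ and $c'$ reduces, at $\theta=0$, to a constant times a product of the
factors $\xi_1,\xi_2,\xi_1\pm\xi_2$. So \eqref{cramer} is an identity in the
$\theta_i$ over $\mathbb C[\xi_1,\xi_2]$ with these factors inverted, and $c'$
and $q_m$ are units over that ring. The part of lowest degree in $\theta$ on the
left is divisible by $\xi_1^{m-3}-\xi_2^{m-3}$, which is not a unit. If
$\kappa_0\kappa\ne0$, the corresponding part on the right has a unit coefficient,
coming from $\kappa t^2$. Hence $\kappa_0\kappa=0$.
\end{proof}

\section{Irregular symmetries}

Let $\Q$ be irregular, of order $m\ge2$. By Lemma~\ref{e}, conjugation by
$\operatorname{diag}(D,1)$ gives
\[
L=D^n+nUD^{n-1}+\cdots,\qquad U=\begin{pmatrix}a&1\\c&d\end{pmatrix},\qquad
R-\alpha L^{m/n}=rD^{m-1}+\cdots,\quad r_{12}=\lambda .
\]
Here $na=\partial K^1/\partial u_{n-1}$, $nd=\partial K^2/\partial v_{n-1}$ and
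$nc=\partial K^2/\partial u_{n-2}$. Put $a=h+y$ and $d=h-y$.

The leading term of \eqref{zc} is $r_x+[U,r]=0$. So $\operatorname{tr}r$ and
$\det r$ are constant, and they vanish because they have positive weight. The
$(1,2)$ and $(1,1)$ entries of the equation then give
\begin{equation}\label{flat}
r=\lambda\begin{pmatrix}y&1\\-y^2&-y\end{pmatrix},\qquad c=y_x-y^2 .
\end{equation}
Gauge transformations $L\mapsto g^{-1}Lg-g^{-1}g_t$,
$R\mapsto g^{-1}Rg-g^{-1}g_\tau$ preserve \eqref{zc}. The substitution
$(\delta u,\delta v)=(D\varphi,\chi-y\varphi)$ takes the original $L=\K_*$ to
$\hat L$, where
\begin{equation}\label{hat}
\begin{aligned}
\hat L_{11}&=D^{-1}(L_{11}D-L_{12}y),&\hat L_{12}&=D^{-1}L_{12},\\
\hat L_{21}&=y_t+L_{21}D-L_{22}y+y\hat L_{11},\quad&
\hat L_{22}&=L_{22}+y\hat L_{12}.
\end{aligned}
\end{equation}
By \eqref{flat}, $\hat L=D^n+n(h+N)D^{n-1}+\cdots$, and $r$ becomes $\lambda N$.
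The coefficient of $D^{-1}$ in $\hat L_{21}$ is
\begin{equation}\label{res}
\operatorname{res}\hat L_{21}\sim
y_x\frac{\delta K^1}{\delta u}-y^2\frac{\delta K^1}{\delta v}.
\end{equation}
Let $\cc$ be the algebra of matrices $fI+gN$, where $f,g$ are differential
polynomials.

\begin{lemma}\label{normal}
Assume that $m>n$. Alternatively, assume that $(n,m)=(3,2)$, that $\alpha=0$, and
that there is also a regular symmetry of order $5$. Let $-1\le k\le n-2$. Suppose
that, in a gauge with the above leading terms, the coefficients of $L$ of order
greater than $k$ lie in $\cc$, and let $X$ be the coefficient of $D^k$. Then
$X_{21}=\gamma_x$ for some polynomial $\gamma$ without constant term. If $k\ge0$,
then also $X_{11}-X_{22}\sim2\gamma$.
\end{lemma}

\begin{proof}
Let $L_0$ be the part of $L$ of order greater than $k$. Put
$R'=R-\alpha L^{m/n}-\lambda NL_0^{(m-1)/n}$. This operator has order at most
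$m-2$, its entries have coefficients of positive weight, and
\[
[L,R']=R_t-L_\tau+\lambda[N,X]D^{k+m-1}+O(D^{k+m-2}).
\]
A term $WD^j$ of $R'$ first contributes $n\nabla W\,D^{j+n-1}$, where
$\nabla W=W_x+[N,W]$. For entries of positive weight, $\nabla W\in\cc$ implies
$W\in\cc$, and $\nabla W=0$ implies $W=0$. By descending induction, the
coefficients of $R'$ of order greater than $k+m-n$ lie in $\cc$. The next one
satisfies $n\nabla W=\lambda[N,X]+C$ with $C\in\cc$. Thus $W_{21}=0$, and
\[
nD(W_{11}-W_{22})=2\lambda X_{21},\qquad
n(W_{11}-W_{22})\sim\lambda(X_{11}-X_{22})-C_{12}.
\]
It remains to show that $C_{12}\sim0$ when $k\ge0$. If $m>n$, or if $k=1$, then
$R_t-L_\tau$ has order at most $k+m-1$, with a scalar coefficient at that order.
So the higher coefficients of $R'$ vanish, and $C$ is scalar.

There remains $(n,m,k)=(3,2,0)$. Write $L=D^3+3(h+N)D^2+3VD+\cdots$, and let
$\ell=V_{12}$, a linear form in $u,v$. The coefficient of $D^0$ in $R'$ is
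scalar, and $C_{12}\sim-3\ell_\tau$.

Apply the same descent to the regular symmetry of order $5$. Its operator differs
from $L^{5/3}$ by $\sigma D^2+\cdots$ with $\sigma$ scalar. Order $4$ of
\eqref{zc} gives $h_t\sim0$, and the $(1,2)$ entry at order $3$ then gives
$\ell_t\sim0$. So $\ell_\tau$ is a conserved density of $\K$ of weight $3$.
Modulo total derivatives it is a multiple of $uv_1$ plus a cubic form in $u,v$.
Its part of lowest degree must be conserved by the linear part of $\K$, which
conserves neither $uv_1$ nor any nonzero cubic form. Hence $\ell_\tau\sim0$.
\end{proof}

For $k\ge0$ the two conclusions say that a gauge transformation $1+wD^{k-n+1}$,
which adds $n\nabla w$ to $X$, can bring $X$ into $\cc$. The lemma can therefore
be applied repeatedly.

\section{Second-order systems}

\begin{proposition}\label{second}
A non-triangular system \eqref{sys} with $n=2$ has a higher symmetry, of any
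order and with any leading matrix, if and only if it is equivalent to $\HH_2$.
\end{proposition}

\begin{proof}
The flows $\HH_l$ give sufficiency, and Proposition~\ref{even} covers regular
symmetries. Let $\Q$ be irregular. Write $K^2=v_2+2(dv_1+J)$ with a cubic form
$J$. Then \eqref{flat} gives $y=d_uv$ and $J_u=-y^2$. Since the system is not
triangular, $d_u\ne0$. A linear change of variables makes $y=v$ and $h=u$, so
that
\[
K^1=u_2+2v_2+2\big((u+v)u_1+bv_1+F\big),\qquad
K^2=v_2+2\big((u-v)v_1-uv^2+gv^3\big).
\]
Here $b$ is a linear form, $F$ is a cubic form and $g$ is a constant. By
\eqref{hat}, the coefficients of $D^0$ in $\hat L_{11}-\hat L_{22}$ and
$\hat L_{21}$ are $2\Delta$ and $2\Gamma$, where
\[
\Delta=(b_u-1)v_1+F_u+2uv-3gv^2-2bv,\qquad \Gamma=gv^3-uv^2+v(\Delta+bv).
\]
Apply Lemma~\ref{normal} with $k=0$. Exactness of $\Gamma$ gives
$F_u=bv-uv+2gv^2$ and $\Gamma=\frac12(b_u-1)D(v^2)$. The condition
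$\Delta\sim(b_u-1)v^2$ then gives $b_u=1$ and $g=-b_v$. So $\Delta=\Gamma=0$,
$F_u=-b_vv^2$ and $K^1\sim2F$.

Now the lemma with $k=-1$, together with \eqref{res}, gives
$F_uv_1-v^2F_v\sim0$. Hence $F_v=0$, so $F=0$ and $b_v=g=0$. This is $\HH_2$.
\end{proof}

\section{Third-order systems}

\begin{proposition}\label{third}
A non-triangular system \eqref{sys} with $n=3$ has a higher symmetry, of any
order and with any leading matrix, if and only if it is equivalent to $\HH_3$ or
to one of {\rm(S1)--(S8)}. Each of these nine systems has commuting regular
symmetries of all odd orders $l\ge3$.
\end{proposition}

The main step is the following lemma.

\begin{lemma}\label{irr}
A non-triangular third-order system with an irregular symmetry as in
Lemma~\ref{normal} has $y_u=0$ and is equivalent to $\HH_3$ or to {\rm(S3)}.
\end{lemma}

\subsection{Necessary conditions}
The quadratic symbol satisfies $G_\Q k\in(G_3)$. The substitution
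$\xi_1=1-\theta_1$, $\xi_2=\theta_2-1$ annihilates $G_3$, and hence also
$G_\Q k$. After this substitution, the lowest part of $G_\Q$ in
$\theta_1,\theta_2$ is $-2\alpha$ if $m$ is even and $\alpha\ne0$. Otherwise it
is $-\lambda(\theta_1\pm\theta_2)$. So $k$ vanishes at $\theta_1=\theta_2=0$,
$\xi_2=-\xi_1$. This means that $uu_2$ and $u_1^2$ have equal coefficients in
each component.

In particular, $K^2$ has no term $u_1^2$. By \eqref{flat}, $y=\eta v$ with $\eta$
constant, and we may scale $\eta$ to $0$ or $1$. With $p=h_u$, the system is
\begin{align*}
K^1&=u_3+3v_3+3\big(au_2+bv_2+pu_1^2+\mu u_1v_1+(b_v+\nu)v_1^2
+Pu_1+Tv_1+F\big),\\
K^2&=v_3+3\big(dv_2+\eta u_1v_1+\beta v_1^2-y^2u_1+Sv_1+J\big).
\end{align*}
Here $b$ is a linear form in $u,v$, the forms $P,T,S$ are quadratic, the forms
$F,J$ are quartic, and $\mu,\nu,\beta$ are constants. Write
\begin{align*}
L_{11}&=D^3+3(aD^2+a'D+a''),&L_{12}&=3(D^3+bD^2+b'D+b''),\\
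L_{21}&=3(cD+c'),&L_{22}&=D^3+3(dD^2+d'D+d''),
\end{align*}
and put $\tilde b=b'-b_x$. Then \eqref{hat} gives
\begin{gather*}
\hat L_{12}=3(D^2+bD+\tilde b+\cdots),\qquad
\hat L_{11}-\hat L_{22}=3(\Delta_1D+\Delta_2+\cdots),\\
\hat L_{21}=3(\Gamma_1D+\Gamma_2+\Upsilon D^{-1}+\cdots),
\end{gather*}
where
\begin{align*}
\Delta_1&=a'-a_x-d'-2y_x-2by,\\
\Delta_2&=a''-a'_x+a_{xx}-d''-y_{xx}-by_x-2\tilde by,\\
\Gamma_1&=c'-y_{xx}-2dy_x+y(\Delta_1+by),\\
\Gamma_2&=\tfrac13(y_t-y_{xxx})-dy_{xx}-d'y_x+y(\Delta_2+\tilde by).
\end{align*}
We claim that there are polynomials $j,\gamma,\Lambda$, of weights $1,2,3$, such
that
\begin{gather*}
\Gamma_1=\gamma_x,\qquad\Delta_1=2\gamma+j_x,\tag{A}\\
\Gamma_2+\gamma(\gamma+j_x+h_x)=\Lambda_x,\qquad
2\Lambda\sim\Delta_2+(4h-2b)\gamma-hj_x,\tag{B}\\
\Upsilon+\tfrac13\gamma_t+\gamma(\Delta_2-b\gamma-2hj_x)+\Lambda j_x\sim0.\tag{C}
\end{gather*}
Condition (A) is Lemma~\ref{normal} for $k=1$. Now replace $\chi$ by
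$\chi-\Theta\varphi$, where $\Theta=\gamma D^{-1}+\gamma'D^{-2}$. The diagonal
entries become $\hat L_{11}-\hat L_{12}\Theta$ and
$\hat L_{22}+\Theta\hat L_{12}$. The $(2,1)$ entry becomes
\begin{equation}\label{ric}
\hat L_{21}+\Theta_t+\Theta\hat L_{11}-\hat L_{22}\Theta-\Theta\hat L_{12}\Theta .
\end{equation}
It has order at most zero, and its coefficient of $D^0$ is three times
\[
\Gamma_2+\gamma(\gamma+j_x+h_x)-D(\gamma'+\gamma_x+2h\gamma).
\]
Diagonal gauge transformations with leading term $I$ do not affect the leading
coefficient of this entry. The transformation
$\operatorname{diag}(1-jD^{-1},1)$ makes the diagonal coefficients of order one
equal. Those of order zero then differ by
$3(\Delta_2-2b\gamma-2\gamma'-hj_x)$, up to a total derivative.

Taking $\gamma'=0$ and applying the lemma with $k=0$ gives (B). Then take
$\gamma'=\Lambda-\gamma_x-2h\gamma$. After one more diagonal transformation the
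lemma applies with $k=-1$, and the residue of \eqref{ric} gives (C).

\subsection{Proof of Lemma~\ref{irr}}
Let $\eta=0$. Then $\Gamma_1=pv_2+S_uv_1+J_u$ and $\Gamma_2=0$. Condition (A)
gives $J_u=S_{uu}=0$, $\gamma=pv_1+\frac12S_{uv}v^2$ and $j_u=p$. The terms $v^4$
and $u_1v_1$ in (B) force $S_{uv}=p=0$. So the system is triangular.

Let $\eta=1$, and put $q=p-1$. Condition (A) gives $\gamma=qv_1+g$, with a
quadratic form $g$, and $j_u=q$. The first expression in (B) contains neither
$uv_2$ nor $vu_2$. So its coefficient of $u_1v_1$, which is $q(2p-1)$, vanishes.
Thus $p=1$ or $p=\frac12$, and adding a multiple of $v$ to $u$ makes $h=pu$. In
full, (A) now reads
\begin{gather*}
g=quv+g_2v^2,\qquad P=S+2g+2bv,\qquad J_u=-v(2g+bv),\\
S_u=(3p-1)u+(2g_2-2p-j_v)v,\qquad j_v=\mu-2\beta-2p-1,
\end{gather*}
with $g_2$ constant. Define
\begin{gather*}
\kappa=b_u-\mu+1,\qquad T_u-P_v=\pi_1u+\pi_2v,\\
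E=T_u-P_v-S_v-b-(b_v+2\nu)v,\qquad E_0=F_u-J_v-vT .
\end{gather*}
Then
\begin{gather*}
\tilde b=(1-\kappa)u_1+(b_v+2\nu)v_1+T,\qquad
\Delta_2+\tilde bv=\kappa v_2+(1+\kappa)vu_1+Ev_1+E_0,\\
\Gamma_2=J-\beta v_1^2-v^2u_1+v(\Delta_2+\tilde bv).
\end{gather*}
So (B) says that $\Lambda=\kappa vv_1+C$, with a cubic form $C$, and that
\begin{gather}
\kappa=q(q+j_v)-\beta,\qquad C_u=\kappa v^2+(2p-1)g,\qquad
C_v=vE+(2q+j_v)g,\label{b1}\\
vE_0=-J-g^2,\qquad vT=E_0+(4h-2b)g-2C,\label{b2}\\
E_u-2\kappa+(4p-2b_u)q-pj_v=0.\label{b3}
\end{gather}
Let $C_3,J_4,F_4$ be the coefficients of $v^3,v^4,v^4$ in $C,J,F$ respectively.
From (A) and \eqref{b2},
\[
T_{uu}=2q-2q^2+b_u+(8p-4b_u)q,\qquad E_u=T_{uu}-2S_{uv}-2q-3b_u .
\]
Finally, $\frac13K^1\sim-\kappa u_1v_1+\nu v_1^2
+(\frac12\pi_1u^2+\pi_2uv)v_1+F$. So \eqref{res} gives
\[
\Upsilon\sim2\kappa vu_1v_1+\big(\pi_1u+(\pi_2-4\nu)v\big)v_1^2
+(F_u-\pi_1u^2v-3\pi_2uv^2)v_1-v^2F_v .
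\]

\emph{The case $p=1$.} Here $\kappa=-\beta$ and $b_u=j_v+\beta+2$, so
$E_u=2\kappa-4g_2$. Equality of the mixed derivatives of $C$ in \eqref{b1} gives
$E_u=2\kappa+2g_2$, so $g_2=0$. Then \eqref{b3} gives $j_v=0$.

Thus $\gamma=j=0$, and (C) is $\Upsilon\sim0$. This forces $F_v=0$, and then
$F=0$ and $\kappa=\nu=\pi_1=\pi_2=0$. Hence $\beta=0$, $b_u=2$, $\mu=3$ and
$J=-u^2v^2-b_vuv^3+J_4v^4$. By \eqref{b2},
\[
0=F_u=-b_vuv^2+2(J_4-C_3)v^3,
\]
so $b_v=0$ and $J_4=C_3$. Then $\pi_2=-S_{vv}$ gives $S_{vv}=0$, and
$3C_3=E_v=0$. We obtain $S=u^2-2uv$, $P=u^2+2uv$, $T=u^2$ and $J=-u^2v^2$. This
is $\HH_3$.

\emph{The case $p=\frac12$.} Here $E_u=2j_v-4g_2-\frac12$. The mixed derivatives
of $C$ give $E_u-2\kappa=\frac12(j_v-1)$, so \eqref{b3} yields $b_u=\frac32$.
Then $\kappa=\frac12-j_v-2\beta$, which is twice its value in \eqref{b1}. Hence
\[
\kappa=0,\qquad\beta=\tfrac14-\tfrac12j_v,\qquad g_2=\tfrac38j_v,\qquad
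\pi_1=\tfrac14j_v .
\]
Integrate (C) by parts so as to remove derivatives of order above one. Its four
terms contribute
\[
\tfrac14j_v,\qquad\tfrac18-\tfrac18j_v,\qquad\tfrac14j_v-\tfrac18,\qquad0
\]
to the coefficient of $uv_1^2$. Hence $j_v=0$.

Now $\gamma=-\frac12(v_1+uv)$, $j=-\frac12u$ and $\Lambda=C_3v^3$. Condition (A),
together with \eqref{b1} and \eqref{b2}, gives
\begin{gather*}
J=-\tfrac14u^2v^2-b_vuv^3+J_4v^4,\qquad
T=\tfrac12u^2+2b_vuv-(J_4+2C_3)v^2,\\
F=2(J_4-C_3)uv^3+F_4v^4,\qquad\pi_2=-S_{vv}-2b_v,\qquad3C_3=2\pi_2-2\nu .
\end{gather*}
Modulo total derivatives, the part of (C) that is cubic in $v$ and its
derivatives is
\[
\tfrac34b_vu^2v^3+\big(\tfrac34b_v-\tfrac52\nu\big)vv_1^2
+\big(\tfrac32b_v+\nu-\tfrac72\pi_2\big)uv^2v_1 .
\]
So $b_v=\nu=\pi_2=0$, and hence $S_{vv}=C_3=0$. The coefficients of $uv^4$ and
$v^5$ in (C) are then $-\frac{15}2J_4$ and $-\frac92F_4$, so $J_4=F_4=0$. We are
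left with
\begin{gather*}
b=\tfrac32u,\qquad\mu=\tfrac52,\qquad\beta=\tfrac14,\qquad
S=\tfrac14u^2-uv,\qquad P=\tfrac14u^2+uv,\\
T=\tfrac12u^2,\qquad F=0,\qquad J=-\tfrac14u^2v^2 .
\end{gather*}
Substituting $(2u,2v)$ for $(u,v)$ gives (S3) with $\epsilon=\frac32$.\qed

\subsection{Proof of Proposition~\ref{third}}
Let $\Q$ be a higher symmetry. If it is irregular, apply Lemma~\ref{irr}. If it
is regular of even order, apply Proposition~\ref{even}.

Otherwise there is a regular symmetry of order $5$: either $\Q$ itself, or one
supplied by Lemma~\ref{three}. By Theorem~A, the system is one of (S1)--(S8) or
has a second-order symmetry. If that symmetry is nondegenerate, the proof of
Proposition~\ref{even} applies, because $e=0$, and gives $\HH_3$. If it is
degenerate, Lemma~\ref{irr} applies in the case $(n,m)=(3,2)$. This proves
necessity.

For the converse, consider first the seven listed systems other than (S3). They
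have $y_u\ne0$, so by Lemma~\ref{irr} their fifth-order symmetries are regular.
None of them has a term $u_1^2$ in $K^2$. Hence Lemma~\ref{three} gives regular
symmetries of all odd orders $l\ge3$.

For (S3) take $\epsilon=\frac32$, and put $u=w_x/w$ and $z=w(v_1+2uv)$, so that
$(w^2v)_x=wz$. For odd $l\ge3$, consider the commuting flows
\[
w_t=w_l+lz_{l-2},\qquad z_t=z_l,\qquad
(w^2v)_t=\sum_{i=0}^{l-1}(-1)^iw_iz_{l-1-i}
+\frac l2\sum_{i=0}^{l-3}(-1)^iz_iz_{l-3-i}.
\]
The last equation is the $x$-integral of the equation for $(wz)_t$. These flows
induce regular polynomial flows on $u,v$, and $l=3$ gives (S3). Finally, $\HH_3$
has the symmetries $\HH_l$.\qed

\section{Conclusion}

The lists of Talati and Turhan, supplemented by the flow $\HH_3$ of their
second-order hierarchy, are complete for higher symmetries of every order,
including those with nilpotent leading matrix. Within this class a non-triangular
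system of order two or three with one higher symmetry has infinitely many. In
particular this holds for (S6) and (S8), whose Lenard--Magri schemes were checked
in \cite{TT} for two further steps. For nondegenerate symmetries, no even order
contributes anything beyond $\HH_n$.

Two questions remain. For odd $n\ge5$, Proposition~\ref{odd} reduces the
classification with regular symmetries to orders five and seven, but we have not
listed those systems. Also, for $n\ge4$, irregular symmetries are covered only
when they are nondegenerate and $nm$ is even.

\end{document}
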